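\documentclass[11pt,letterpaper,leqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\title{Asymptotic spectral flow for Dirac operators by stretching the metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main_thm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem*}{Remark}

\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pl}{\partial}
\newcommand{\oh}{\frac{1}{2}}
\newcommand{\ep}{\epsilon}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\spinc}{\text{\rm Spin}^{\mathbb{C}}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sfl}{sf}
\DeclareMathOperator{\Tr}{Tr}
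\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}


\begin{abstract}
Let $\CD$ be a $\spinc$-Dirac operator on a closed, oriented Riemannian $3$-manifold $Y$, and let $a$ be a $1$-form such that $\dd a$ has no zeros.  We give a short proof that the spectral flow from $\CD$ to $\CD+\cl(-\frac{ir}{2}a)$ equals $\frac{r^2}{32\pi^2}\int_Y a\wedge\dd a+\CO(r)$.  This contains Tsai's theorem on open books with disjoint Dehn twists, and Savale's extension of it to all contact $3$-manifolds.  The proof stretches the metric by a factor of order $\sqrt{r}$ across the kernel of $\dd a$.
\end{abstract}

\maketitle

%%%%%%%%
\section{Introduction}
\subsection{Asymptotic spectral flow}
Fix a $\spinc$-Dirac operator $\CD$ on a closed, oriented Riemannian $3$-manifold $Y$.  A real-valued $1$-form $a$ gives the path of self-adjoint operators $\CD+\cl(-\frac{is}{2}a)$, $0\leq s\leq r$.  Its \emph{spectral flow} is the net number of eigenvalues that pass from negative to non-negative values along the path.  We write it as $\sfl_a(r)$.  Taubes found its leading term in the course of proving the Weinstein conjecture.

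\begin{thm}[\cite{Ta1,Ta2}]\label{thm_Taubes}
For some $\delta\in(0,\oh)$,
\begin{align*}
\sfl_a(r) = \frac{r^2}{32\pi^2}\int_Y a\wedge\dd a + \CO(r^{\frac{3}{2}+\delta}) \qquad\text{as } r\to\infty ~.
\end{align*}
\end{thm}

Savale \cite{Sa1} lowered the error to $o(r^{3/2})$, and Dai and Li \cite{DL} treated twisting bundles of higher rank.  These results place no condition on $a$, and they will not be used below.

\subsection{The next order term}
Suppose now that $a$ is a contact form.  Tsai \cite{Ts} asked whether the error is $\CO(r)$ when the metric is \emph{adapted}, meaning that $|a|=1$ and $\dd a=2*\!a$.  He proved this for the Thurston--Winkelnkemper form of an open book whose monodromy is a product of Dehn twists along disjoint circles, with a particular adapted metric and the canonical Dirac operator.  His proof glues approximate zero modes from several model manifolds.  For arbitrary monodromy he later obtained the bound $\CO(r(\log r)^{9/2})$ in \cite{Ts1,Ts2}.

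The question was settled by Savale \cite[theorem 1.2]{Sa2}.  He proved a sharp bound on the $\eta$-invariant in all odd dimensions, which in dimension three gives the error $\CO(r)$ for every contact form and every metric.  His argument uses a microlocal Birkhoff normal form, almost analytic continuation and a local trace expansion.  Finer asymptotics under dynamical hypotheses are in \cite{Sa3,Sa4}.

This paper proves the $\CO(r)$ bound without gluing and without microlocal analysis.

\begin{main_thm}[Theorem \ref{thm_main}]
If $\dd a$ vanishes nowhere, then for any metric and any $\spinc$-Dirac operator there is a constant $c$ such that
\begin{align*}
\Big|\sfl_a(r)-\frac{r^2}{32\pi^2}\int_Y a\wedge\dd a\Big|\leq c\,r \qquad\text{for all } r\geq1 ~.
\end{align*}
\end{main_thm}

Every contact form satisfies the hypothesis, so the main theorem of \cite{Ts} is a special case.  For contact forms only the proof is new.  We have not seen the statement elsewhere for other $1$-forms.

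The idea is as follows.  By the Atiyah--Patodi--Singer formula, the error is an $\eta$-invariant up to $\CO(r)$.  When the geometry is bounded, an $\eta$-invariant is at most a constant times the volume.  The curvature $r\,\dd a$ becomes bounded if all lengths are multiplied by $\sqrt{r}$, at the price of a volume of order $r^{3/2}$.  But this is wasteful, because $\dd a$ has a kernel (the Reeb direction in the contact case).  It is enough to stretch the \emph{two} directions perpendicular to the kernel.  The geometry is then still bounded, and the volume is only of order $r$.  What has to be shown is that the stretching creates little spectral flow.  This holds because an eigenvalue near zero moves by a bounded amount during the whole deformation, as we deduce from the Weitzenb\"ock formula.

Several ingredients have a history.  The bound on $\eta$ by the volume is due to Cheeger and Gromov \cite{CG}, and to Ramachandran \cite{Ra} for general Dirac operators; we include a proof.  The stretching is the one used in adiabatic limits \cite{BC}, and for foliations in \cite{LZ}.  On circle bundles, Savale \cite{Sa1,Sa5} computes $\eta$-invariants from the adiabatic limit and the spectral flow on the way to it.  Here there is no fibration, and we stop at a finite stage that depends on $r$.  Finally, proposition \ref{prop_beta} is the estimate of \cite[proposition 3.1]{Ts}, which we prove afresh because we need it uniformly in the stretching.

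Section \ref{sec_prel} fixes the conventions and states the standard results that we quote.  The stretched operators are introduced in section \ref{sec_stretch}, and section \ref{sec_estimate} controls the motion of their eigenvalues.  Section \ref{sec_bounded} proves the volume bound.  In section \ref{sec_proof} these are combined to prove the main theorem.

%%%%%%%%
\section{Preliminary}\label{sec_prel}

\subsection{Dirac operator}
Let $g$ be the metric on $Y$.  A $\spinc$-structure is a rank two Hermitian bundle $\BS$ with a Clifford action $\cl$.  As in \cite{Ts}, our convention is that $\cl(E_1)\cl(E_2)=-\cl(E_3)$ for an oriented orthonormal frame $\{E_j\}$.  A unitary connection $A$ on $\det\BS$ determines a $\spinc$-connection $\nabla$ and a Dirac operator $D_A=\sum_j\cl(E_j)\nabla_{E_j}$.  Replacing $A$ by $A-isa$ replaces $D_A$ by $D_A+\cl(-\frac{is}{2}a)$.

Locally, $\BS$ has a unitary trivialization in which $\cl(E_j)$ is the constant matrix $\sigma_j$, where
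\begin{align*}
\sigma_1 &= \begin{bmatrix}0&-1\\1&0\end{bmatrix} ~,
&\sigma_2 &= \begin{bmatrix}0&i\\i&0\end{bmatrix} ~,
&\sigma_3 &= \begin{bmatrix}i&0\\0&-i\end{bmatrix} ~.
\end{align*}
Put $\theta_j^k=g(\nabla E_j,E_k)$, and regard $A$ as a local $1$-form.  Then
$\nabla=\dd-\oh(\theta_2^3\sigma_1+\theta_3^1\sigma_2+\theta_1^2\sigma_3)+\oh A$.
Multiplying out gives
\begin{align}\label{eqn_local}
D_A=\sum_{j=1}^3\sigma_j\Big(E_j+\oh\dv E_j+\oh A(E_j)\Big)+\frac{1}{4}\sum_{(j,k,l)}g([E_j,E_k],E_l) ~,
\end{align}
where the last sum runs over the cyclic permutations of $(1,2,3)$.  We also need the Weitzenb\"ock formula
\begin{align}\label{eqn_Weitz}
D_A^2=\nabla^*\nabla+\frac{\kappa}{4}+\oh\cl(F_A) ~,
\end{align}
in which $\kappa$ is the scalar curvature and $F_A$ is the curvature of $A$.  See \cite{Mo} for this material.

\subsection{Spectral flow}\label{subsec_sf}
Let $D(\tau)$, $\tau\in[\tau_0,\tau_1]$, be self-adjoint, first order elliptic operators on $\BS$ whose coefficients are polynomials in $\tau$.  By \cite[theorem VII.3.9]{Ka}, there is an orthonormal eigenbasis $\{\psi_n(\tau)\}$ such that $\psi_n(\tau)$ and its eigenvalue $\lambda_n(\tau)$ are real analytic on the whole interval.  We call the functions $\lambda_n$ the \emph{branches}.  They satisfy
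\begin{align}\label{eqn_slope}
\lambda_n'(\tau)=\langle D'(\tau)\psi_n,\psi_n\rangle_{L^2} ~.
\end{align}
The spectral flow of the path is
\begin{align*}
\sfl\{D(\tau)\}=\#\{n:\lambda_n(\tau_0)<0\leq\lambda_n(\tau_1)\}-\#\{n:\lambda_n(\tau_1)<0\leq\lambda_n(\tau_0)\} ~.
\end{align*}
This agrees with the definition in \cite{Ts}.  Its absolute value is at most the number of branches that have a zero.  Spectral flow is additive, and is invariant under homotopies with fixed endpoints (\cite[\S7]{APS3}, \cite{Ph}).  In particular, it vanishes around the boundary of a rectangle of operators.

\subsection{The $\eta$-invariant}
Let $D=D_A$.  An oriented $3$-manifold is spin, so $D$ is a spin Dirac operator twisted by a line bundle.  A theorem of Bismut and Freed \cite[theorems 2.4 and 2.6]{BF} says that for each such operator
\begin{align}\label{eqn_BF}
\Tr(De^{-tD^2})=\CO(t^{\oh}) \qquad\text{as } t\to0 ~.
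\end{align}
Consequently, the $\eta$-invariant is given by the convergent integral
\begin{align}\label{eqn_eta}
\eta(D)=\frac{1}{\sqrt{\pi}}\int_0^\infty t^{-\oh}\Tr(De^{-tD^2})\,\dd t ~.
\end{align}
Set $\bar{\eta}(D)=\oh(\eta(D)+\dim\ker D)$.  The index theorem of Atiyah, Patodi and Singer on $[r_0,r_1]\times Y$ (\cite[(4.3)]{APS1}, \cite[\S7]{APS3}) gives
\begin{align}\label{eqn_APS}\begin{split}
\sfl\{D_{A-isa}\}_{s\in[r_0,r_1]}
&=\frac{r_1^2-r_0^2}{32\pi^2}\int_Y a\wedge\dd a+\frac{r_1-r_0}{16\pi^2}\int_Y a\wedge iF_A\\
&\qquad+\bar{\eta}(D_{A-ir_1a})-\bar{\eta}(D_{A-ir_0a}) ~.
\end{split}\end{align}
The two integrals come from the index density $\frac{1}{8}c_1^2=\frac{1}{32\pi^2}(iF_A+\dd(sa))^2$.  The formula holds for every metric, and \emph{the two integrals do not involve the metric}.

\subsection{Spectral flow estimate}
We can now state the result precisely.

\begin{thm}\label{thm_main}
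Let $(Y,g)$ be a closed, oriented Riemannian $3$-manifold with a $\spinc$-structure $\BS$, and let $A$ be a unitary connection on $\det\BS$.  Let $a$ be a smooth real-valued $1$-form such that $\dd a$ vanishes nowhere, and put $\sfl_a(r)=\sfl\{D_{A-isa}\}_{s\in[0,r]}$.  Then there is a constant $c$ such that
\begin{align*}
\Big|\sfl_a(r)-\frac{r^2}{32\pi^2}\int_Y a\wedge\dd a\Big|\leq c\,r
\end{align*}
for all $r\geq1$.
\end{thm}

\begin{rem*}
The data $Y$, $g$, $\BS$, $A$ and $a$ are fixed from now on.  Unless stated otherwise, constants depend only on these data, and never on the parameters $r$, $s$ and $\ep$.  Their values may change from line to line.
\end{rem*}

%%%%%%%%
\section{The stretched Dirac operators}\label{sec_stretch}

\subsection{The metrics}
Since $\dd a$ has no zeros, we can write
\begin{align*}
\dd a=2f*b \qquad\text{with } |b|=1 \text{ and } f>0 ~.
\end{align*}
Let $e_3$ be the vector field dual to the $1$-form $b$.  (For a contact form with an adapted metric, $f=1$, $b=a$, and $e_3$ is the Reeb vector field.)  Write $g=b^2+h$, so that $h(e_3,\cdot)=0$.  For $\ep\in(0,1]$, define
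\begin{align*}
g_\ep=b^2+\ep^{-2}h ~.
\end{align*}
If $\{e_1,e_2,e_3\}$ is a local oriented orthonormal frame for $g$, then $\{\ep e_1,\ep e_2,e_3\}$ is one for $g_\ep$.  Hence the volume form and the Hodge star of $g_\ep$ satisfy
\begin{align}\label{eqn_scale}
\dd\!\vol_{g_\ep}=\ep^{-2}\,\dd\!\vol_g \qquad\text{and}\qquad \dd a=2\ep^2f*_\ep b ~.
\end{align}

\begin{lem}\label{lem_metric}
The following hold uniformly in $\ep\in(0,1]$, with norms and covariant derivatives taken with respect to $g_\ep$.
\begin{enumerate}
\item The injectivity radius of $g_\ep$ has a positive lower bound.
\item For each $k\geq0$, the $k$-th covariant derivative of the curvature tensor of $g_\ep$ is bounded.  The same is true of any fixed differential form on $Y$.
\end{enumerate}
\end{lem}
\begin{proof}
Cover $Y$ by finitely many flow boxes for $e_3$, shrink them slightly, and translate the coordinates.  This gives $\delta>0$ such that each $p\in Y$ is the origin of a chart $(x^1,x^2,z)\in(-\delta,\delta)^3$ with $e_3=\pl_z$.  In these charts, any fixed tensor has $\mathcal{C}^k$-bounds independent of $p$.  Moreover,
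\begin{align*}
b=\dd z+\sum_j b_j(x,z)\,\dd x^j \qquad\text{and}\qquad h=\sum_{j,l}h_{jl}(x,z)\,\dd x^j\dd x^l ~,
\end{align*}
where the $2\times2$ matrix $(h_{jl})$ is uniformly positive definite.

Substitute $x=\ep X$.  Since $\ep\leq1$, the coordinates $(X,z)$ are defined on all of $(-\delta,\delta)^3$, and there
\begin{align*}
g_\ep=\Big(\dd z+\ep\sum_j b_j(\ep X,z)\,\dd X^j\Big)^2+\sum_{j,l}h_{jl}(\ep X,z)\,\dd X^j\dd X^l ~.
\end{align*}
No negative power of $\ep$ appears.  So this metric is uniformly positive definite and bounded in every $\mathcal{C}^k$, independently of $p$ and $\ep$.  The coefficients of a fixed differential form are likewise bounded in every $\mathcal{C}^k$, because $\dd x^j=\ep\,\dd X^j$.  This proves (2).  The same bounds and the inverse function theorem show that the exponential map at $p$ is a diffeomorphism on a ball of uniform radius, which is (1).
\end{proof}

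\subsection{The operators}
Keep the Hermitian bundle $\BS$, and define a Clifford action for $g_\ep$ by
\begin{align*}
\cl_\ep(\ep v)=\cl(v)\quad\text{for } v\in\ker b ~,\qquad \cl_\ep(e_3)=\cl(e_3) ~.
\end{align*}
The eigenbundles of $\cl(e_3)$ for $i$ and $-i$ give a splitting $\BS=\BS_+\oplus\BS_-$ which is independent of $\ep$.  We write sections accordingly as $\psi=\alpha+\beta$.

\begin{defn}
For $s\geq0$ and $\ep\in(0,1]$, let $D_{s,\ep}$ be the Dirac operator of the metric $g_\ep$ and the connection $A-isa$.
\end{defn}

Thus $\sfl_a(r)$ is the spectral flow of $\{D_{s,1}\}_{s\in[0,r]}$.  By (\ref{eqn_scale}), the volume forms differ by constant factors.  All the $D_{s,\ep}$ are therefore self-adjoint on one Hilbert space, namely $L^2(Y;\BS)$ with the measure $\dd\!\vol_g$, and they have the same domain.

\begin{lem}\label{lem_operator}
We have
\begin{align}\label{eqn_split}
D_{s,\ep}=P_s+\ep\,Q_s+\ep^2w ~,
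\end{align}
where $P_s$ and $Q_s$ are symmetric operators, affine in $s$ and independent of $\ep$, and $w$ is a real function independent of $s$ and $\ep$.  The operator $P_s$ preserves $\BS_+$ and $\BS_-$, and $Q_s$ interchanges them.
\end{lem}
\begin{proof}
Apply (\ref{eqn_local}) to the frame $\{E_j\}=\{\ep e_1,\ep e_2,e_3\}$.  The divergence of a vector field is the same for $g_\ep$ as for $g$.  So in the first sum, the term $j=3$ is diagonal and independent of $\ep$, while the terms $j=1,2$ are off-diagonal and proportional to $\ep$.  The terms of the second sum are
\begin{align*}
g_\ep([E_2,E_3],E_1)&=h([e_2,e_3],e_1) ~,\\
g_\ep([E_3,E_1],E_2)&=h([e_3,e_1],e_2) ~,\\
g_\ep([E_1,E_2],E_3)&=-\ep^2\,\dd b(e_1,e_2) ~.
\end{align*}
This gives (\ref{eqn_split}) locally, with $w=-\frac{1}{4}*(b\wedge\dd b)$.  Since $P_s+w$ and $Q_s$ are the diagonal and off-diagonal parts of $D_{s,1}$, they are globally defined and symmetric.
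\end{proof}

%%%%%%%%
\section{Some estimates}\label{sec_estimate}
This section shows that eigenvalues near zero hardly move during the stretching.  Here $\nabla$ is the $\spinc$-connection of $g_\ep$ and $A-isa$, and pointwise norms refer to $g_\ep$.  The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ denote the $L^2$-norm and inner product for the measure $\dd\!\vol_g$.

\begin{prop}\label{prop_beta}
There is a constant $c$ for which the following is true.  Let $s\geq0$ and $\ep\in(0,1]$.  If $D_{s,\ep}\psi=\lambda\psi$ and $\|\psi\|=1$, then the $\BS_-$-component $\beta$ of $\psi$ satisfies
\begin{align*}
\|\nabla\beta\|^2+s\ep^2\|\beta\|^2\leq c\,(1+\lambda^2) ~.
\end{align*}
\end{prop}
\begin{proof}
By (\ref{eqn_scale}), $\cl_\ep(\dd a)=-2\ep^2f\cl(e_3)$.  Hence (\ref{eqn_Weitz}) reads
\begin{align*}
D_{s,\ep}^2=\nabla^*\nabla+W+is\ep^2f\cl(e_3) ~.
\end{align*}
The endomorphism $W=\frac{1}{4}\kappa_{g_\ep}+\oh\cl_\ep(F_A)$ is uniformly bounded by lemma \ref{lem_metric}.  Apply this identity to $\psi$ and pair it with $\beta$.  As $i\cl(e_3)=1$ on $\BS_-$, we get
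\begin{align}\label{eqn_pair}
\|\nabla\beta\|^2+s\ep^2\langle f\beta,\beta\rangle=\lambda^2\|\beta\|^2-\langle W\psi,\beta\rangle-\langle\alpha,\nabla^*\nabla\beta\rangle ~.
\end{align}

To estimate the last term, let $\Pi=\oh(1-i\cl_\ep(b))$ be the projection onto $\BS_+$.  Then $\nabla\Pi=-\frac{i}{2}\cl_\ep(\nabla b)$ and $\nabla^*\nabla\Pi=-\frac{i}{2}\cl_\ep(\nabla^*\nabla b)$.  These do not depend on $s$, and are uniformly bounded by lemma \ref{lem_metric}.  Applying $\nabla^*\nabla$ to the identity $\Pi\beta=0$ yields
\begin{align*}
\Pi\,\nabla^*\nabla\beta=2\sum_j(\nabla_{E_j}\Pi)\nabla_{E_j}\beta-(\nabla^*\nabla\Pi)\beta ~.
\end{align*}
Since $\alpha=\Pi\alpha$ and $\|\alpha\|,\|\beta\|\leq1$, it follows that $|\langle\alpha,\nabla^*\nabla\beta\rangle|\leq c\,(\|\nabla\beta\|+1)$.  Now (\ref{eqn_pair}) gives
\begin{align*}
\|\nabla\beta\|^2+(\min_Yf)\,s\ep^2\|\beta\|^2\leq\lambda^2+c+c\,\|\nabla\beta\| ~.
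\end{align*}
The proposition follows from $c\,\|\nabla\beta\|\leq\oh\|\nabla\beta\|^2+\oh c^2$ and $\min_Yf>0$.
\end{proof}

The next proposition is the main step.  The eigenvalue equation lets us express the slope of a branch through $\beta$ alone, up to a bounded term.

\begin{prop}\label{prop_speed}
There is a constant $c_1\geq1$ such that, for any $s>0$, every branch $\lambda(\ep)$ of the path $\ep\mapsto D_{s,\ep}$ satisfies
\begin{align*}
|\lambda'(\ep)|\leq c_1+c_1\frac{1+\lambda(\ep)^2}{\ep^2\sqrt{s}} ~.
\end{align*}
\end{prop}
\begin{proof}
Let $\psi=\alpha+\beta$ be the corresponding unit eigensection, and write $D$ for $D_{s,\ep}$.  By (\ref{eqn_slope}) and (\ref{eqn_split}),
\begin{align*}
\lambda'=\langle Q_s\psi,\psi\rangle+2\ep\langle w\psi,\psi\rangle ~.
\end{align*}
The second term is bounded.  For the first, recall that $\ep Q_s$ is the off-diagonal part of $D$.  Therefore
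\begin{align*}
\ep\langle Q_s\psi,\psi\rangle=2\re\langle D\alpha,\beta\rangle=2\re\langle\lambda\psi-D\beta,\beta\rangle ~.
\end{align*}
Since $|D\beta|\leq\sqrt{3}\,|\nabla\beta|$, proposition \ref{prop_beta} implies that
\begin{align*}
\ep\,|\langle Q_s\psi,\psi\rangle|\leq2\big(|\lambda|+\sqrt{3}\,\|\nabla\beta\|\big)\|\beta\|\leq c\,\frac{1+\lambda^2}{\ep\sqrt{s}} ~.
\end{align*}
Dividing by $\ep$ completes the proof.
\end{proof}

The integral of $\ep^{-2}s^{-1/2}$ over $[\ep_0,1]$ stays bounded as long as $\ep_0$ is at least of order $s^{-1/2}$.  This gives the following consequence.

\begin{cor}\label{cor_vertical}
There are constants $M\geq1$ and $c$ such that, whenever $\ep_0\in(0,1]$ and $s\ep_0^2\geq M$,
\begin{align*}
\big|\sfl\{D_{s,\ep}\}_{\ep\in[\ep_0,1]}\big|\leq c\,\Tr e^{-D_{s,\ep_0}^2} ~.
\end{align*}
\end{cor}
\begin{proof}
With $c_1$ from proposition \ref{prop_speed}, put $\Lambda=c_1+2$ and $M=c_1^2(1+\Lambda^2)^2$.  We claim that a branch $\lambda$ which has a zero in $[\ep_0,1]$ satisfies $|\lambda|<\Lambda$ on all of $[\ep_0,1]$.  If not, there is a subinterval on which $|\lambda|\leq\Lambda$, with $\lambda=0$ at one end and $|\lambda|=\Lambda$ at the other.  Integrating proposition \ref{prop_speed} over it gives
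\begin{align*}
\Lambda\leq\int_{\ep_0}^1\Big(c_1+\frac{\sqrt{M}}{\ep^2\sqrt{s}}\Big)\dd\ep\leq c_1+\frac{\sqrt{M}}{\ep_0\sqrt{s}}\leq c_1+1 ~,
\end{align*}
a contradiction.  So the number of branches with a zero is at most the number of eigenvalues of $D_{s,\ep_0}$ in $(-\Lambda,\Lambda)$.  That number is at most $e^{\Lambda^2}\Tr e^{-D_{s,\ep_0}^2}$.
\end{proof}

%%%%%%%%
\section{The case of bounded geometry}\label{sec_bounded}
We now turn to the other end of the deformation, where $s\ep^2$ is bounded.  The following is the Cheeger--Gromov bound \cite{CG,Ra} for our family.

\begin{prop}\label{prop_volume}
For each $N>0$ there is a constant $c$, depending also on $N$, such that
\begin{align*}
\Tr e^{-D_{s,\ep}^2}+|\bar{\eta}(D_{s,\ep})|\leq c\,\ep^{-2}
\end{align*}
whenever $s\geq0$, $\ep\in(0,1]$ and $s\ep^2\leq N$.
\end{prop}
\begin{proof}
Write $D=D_{s,\ep}$.  In this proof, distances, kernels and integrals refer to $g_\ep$.  By (\ref{eqn_scale}), the volume of $Y$ is $\ep^{-2}\vol_g(Y)$, and the curvature of $A-isa$ is
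\begin{align*}
F_A-2i(s\ep^2)f*_\ep b ~.
\end{align*}
Lemma \ref{lem_metric} bounds this form and each of its covariant derivatives, uniformly for $s\ep^2\leq N$.  Fix $\rho>0$ smaller than the lower bound on the injectivity radius.  On any ball of radius $\rho$, in normal coordinates and radial gauge, the coefficients of $g_\ep$ and of $\nabla$ then have uniform $\mathcal{C}^k$-bounds for every $k$.  It remains to check that the usual construction of the heat kernel uses nothing else.

\subsubsection*{The heat kernel}
Let $K_t(x,y)$ be the kernel of $e^{-tD^2}$, and let $0<t\leq1$.  Take the standard parametrix (\cite[\S2.5]{BGV}, \cite[chapter 7]{Roe})
\begin{align*}
H_t(x,y)=\chi(d)\,(4\pi t)^{-\frac{3}{2}}e^{-d^2/4t}\sum_{j=0}^3t^j\,\Theta_j(x,y) ~.
\end{align*}
Here $d=\operatorname{dist}(x,y)$, and $\chi$ is a fixed cut-off function, equal to $1$ near $0$ and supported in $[0,\rho)$.  The $\Theta_j$ are obtained by integrating the transport equations along geodesics from $y$.  So they and their $x$-derivatives are uniformly bounded.  The error $R_t=(\pl_t+D_x^2)H_t$ is the sum of
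\begin{align*}
\chi(d)\,(4\pi t)^{-\frac{3}{2}}e^{-d^2/4t}\,t^3D_x^2\Theta_3
\end{align*}
and terms containing a derivative of $\chi$, which are exponentially small in $1/t$.  Each $x$-derivative costs at most a factor $ct^{-1/2}$.  Thus $R_t(\cdot,y)$ is supported in a ball of radius $\rho$ and is uniformly bounded in $\mathcal{C}^3$.

It follows that $R_t(\cdot,y)$ is uniformly bounded in the norm $\sum_{k=0}^3\|D^k(\cdot)\|_{L^2}$.  The operator $e^{-tD^2}$ does not increase this norm.  By Duhamel's formula
\begin{align*}
(H_t-K_t)(\cdot,y)=\int_0^te^{-(t-\tau)D^2}R_\tau(\cdot,y)\,\dd\tau ~,
\end{align*}
the norm of $(H_t-K_t)(\cdot,y)$ is at most $ct$.  On balls of radius $\rho$, the interior elliptic estimate and the Sobolev embedding $L^2_3\subset\mathcal{C}^1$ hold with uniform constants.  Therefore
\begin{align}\label{eqn_parametrix}
|K_t-H_t|+|D_x(K_t-H_t)|\leq c\,t ~.
\end{align}

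\subsubsection*{The traces}
Taking $t=1$ in (\ref{eqn_parametrix}) and integrating over the diagonal gives $\Tr e^{-D^2}\leq c\,\ep^{-2}$.  Next, the gradient of the Gaussian vanishes on the diagonal.  So (\ref{eqn_parametrix}) also gives
\begin{align*}
\Big|\Tr(De^{-tD^2})-\sum_{j=0}^3m_j\,t^{j-\frac{3}{2}}\Big|\leq c\,t\,\ep^{-2} ~,
\end{align*}
where $m_j=(4\pi)^{-3/2}\int_Y\tr(D_x\Theta_j)(y,y)$ satisfies $|m_j|\leq c\,\ep^{-2}$.  Applied to the single operator $D$, (\ref{eqn_BF}) forces $m_0=m_1=0$.  Hence
\begin{align*}
|\Tr(De^{-tD^2})|\leq c\,t^{\oh}\ep^{-2}\qquad\text{for } 0<t\leq1 ~,
\end{align*}
and the part of (\ref{eqn_eta}) with $t\leq1$ is at most $c\,\ep^{-2}$ in absolute value.  An eigenvalue $\lambda\neq0$ contributes to the part with $t\geq1$ at most
\begin{align*}
\frac{1}{\sqrt{\pi}}\int_1^\infty t^{-\oh}|\lambda|e^{-t\lambda^2}\dd t=\frac{2}{\sqrt{\pi}}\int_{|\lambda|}^\infty e^{-u^2}\dd u\leq e^{-\lambda^2} ~.
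\end{align*}
Consequently, $|\eta(D)|+\dim\ker D\leq c\,\ep^{-2}+\Tr e^{-D^2}\leq c\,\ep^{-2}$.
\end{proof}

%%%%%%%%
\section{Estimating the spectral flow}\label{sec_proof}

\begin{proof}[Proof of theorem \ref{thm_main}]
Define
\begin{align*}
\mathcal{E}(r)=\sfl_a(r)-\frac{r^2}{32\pi^2}\int_Ya\wedge\dd a ~.
\end{align*}
Let $M$ be the constant of corollary \ref{cor_vertical}.  Given $r\geq M$, set $\ep_0=\sqrt{M/r}$.  For $s\in[r,2r]$ we have $M\leq s\ep_0^2\leq2M$.  So proposition \ref{prop_volume}, with $N=2M$, gives
\begin{align}\label{eqn_bottom}
\Tr e^{-D_{s,\ep_0}^2}+|\bar{\eta}(D_{s,\ep_0})|\leq c\,r\qquad\text{for } s\in[r,2r] ~.
\end{align}

The spectral flow of $D_{s,\ep}$ around the rectangle $[r,2r]\times[\ep_0,1]$ is zero.  That is,
\begin{align*}
\sfl_a(2r)-\sfl_a(r)&=\sfl\{D_{s,\ep_0}\}_{s\in[r,2r]}\\
&\qquad+\sfl\{D_{2r,\ep}\}_{\ep\in[\ep_0,1]}-\sfl\{D_{r,\ep}\}_{\ep\in[\ep_0,1]} ~.
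\end{align*}
The last two terms are $\CO(r)$ by corollary \ref{cor_vertical} and (\ref{eqn_bottom}).  To the first term, apply (\ref{eqn_APS}) with the metric $g_{\ep_0}$.  By (\ref{eqn_bottom}), it equals $\frac{(2r)^2-r^2}{32\pi^2}\int_Ya\wedge\dd a+\CO(r)$.  We conclude that
\begin{align}\label{eqn_dyadic}
|\mathcal{E}(2r)-\mathcal{E}(r)|\leq c\,r\qquad\text{for all } r\geq M ~.
\end{align}

By (\ref{eqn_slope}), the branches of $s\mapsto D_{s,1}$ have slope at most $\oh\sup|a|$ in absolute value.  So only finitely many of them vanish on $[0,2M]$, and $\mathcal{E}$ is bounded there.  For $r\geq2M$, choose $n$ with $2^{-n}r\in[M,2M)$.  Summing (\ref{eqn_dyadic}) gives
\begin{align*}
|\mathcal{E}(r)|\leq|\mathcal{E}(2^{-n}r)|+c\sum_{k=1}^n2^{-k}r\leq\sup_{[0,2M]}|\mathcal{E}|+c\,r ~.
\end{align*}
Hence $|\mathcal{E}(r)|\leq c\,r$ for all $r\geq1$.
\end{proof}

\begin{rem*}
Theorem \ref{thm_main} and (\ref{eqn_APS}) give $\bar{\eta}(D_{A-ira})=\CO(r)$.  The proof of corollary \ref{cor_vertical} counts every branch that vanishes at $\ep=1$, so with (\ref{eqn_bottom}) it also gives $\dim\ker D_{A-ira}=\CO(r)$.  Thus $\eta(D_{A-ira})=\CO(r)$.  For contact forms, this is the three-dimensional case of the $\eta$-estimate in \cite{Sa2}.
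\end{rem*}

\begin{thebibliography}{APS3}

\bibitem[APS1]{APS1} M.~F. Atiyah, V.~K. Patodi and I.~M. Singer, \emph{Spectral asymmetry and Riemannian geometry. I}, Math. Proc. Cambridge Philos. Soc. \textbf{77} (1975), 43--69.

\bibitem[APS3]{APS3} M.~F. Atiyah, V.~K. Patodi and I.~M. Singer, \emph{Spectral asymmetry and Riemannian geometry. III}, Math. Proc. Cambridge Philos. Soc. \textbf{79} (1976), 71--99.

\bibitem[BGV]{BGV} N.~Berline, E.~Getzler and M.~Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

\bibitem[BC]{BC} J.-M. Bismut and J.~Cheeger, \emph{$\eta$-invariants and their adiabatic limits}, J. Amer. Math. Soc. \textbf{2} (1989), 33--70.

\bibitem[BF]{BF} J.-M. Bismut and D.~S. Freed, \emph{The analysis of elliptic families. II. Dirac operators, eta invariants, and the holonomy theorem}, Comm. Math. Phys. \textbf{107} (1986), 103--163.

\bibitem[CG]{CG} J.~Cheeger and M.~Gromov, \emph{Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss--Bonnet theorem for open manifolds}, J. Differential Geom. \textbf{21} (1985), 1--34.

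\bibitem[DL]{DL} X.~Dai and Y.~Li, \emph{Asymptotic spectral flow}, arXiv:2207.04811.

\bibitem[Ka]{Ka} T.~Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem[LZ]{LZ} K.~Liu and W.~Zhang, \emph{Adiabatic limits and foliations}, arXiv:math/9912223.

\bibitem[Mo]{Mo} J.~W. Morgan, \emph{The Seiberg--Witten equations and applications to the topology of smooth four-manifolds}, Princeton University Press, 1996.

\bibitem[Ph]{Ph} J.~Phillips, \emph{Self-adjoint Fredholm operators and spectral flow}, Canad. Math. Bull. \textbf{39} (1996), 460--467.

\bibitem[Ra]{Ra} M.~Ramachandran, \emph{Von Neumann index theorems for manifolds with boundary}, J. Differential Geom. \textbf{38} (1993), 315--349.

\bibitem[Ro]{Roe} J.~Roe, \emph{Elliptic operators, topology and asymptotic methods}, 2nd ed., Longman, 1998.

\bibitem[Sa1]{Sa1} N.~Savale, \emph{Asymptotics of the eta invariant}, Comm. Math. Phys. \textbf{332} (2014), 847--884; arXiv:1403.7020.

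\bibitem[Sa2]{Sa2} N.~Savale, \emph{Koszul complexes, Birkhoff normal form and the magnetic Dirac operator}, Anal. PDE \textbf{10} (2017), 1793--1844; arXiv:1511.08545.

\bibitem[Sa3]{Sa3} N.~Savale, \emph{A Gutzwiller type trace formula for the magnetic Dirac operator}, arXiv:1806.10956.

\bibitem[Sa4]{Sa4} N.~Savale, \emph{Hyperbolicity, irrationality exponents and the eta invariant}, arXiv:2009.07549.

\bibitem[Sa5]{Sa5} N.~Savale, \emph{The eta invariant of a circle bundle on a Fano manifold}, arXiv:2604.07556.

\bibitem[Ta1]{Ta1} C.~H. Taubes, \emph{The Seiberg--Witten equations and the Weinstein conjecture}, Geom. Topol. \textbf{11} (2007), 2117--2202.

\bibitem[Ta2]{Ta2} C.~H. Taubes, \emph{Asymptotic spectral flow for Dirac operators}, Comm. Anal. Geom. \textbf{15} (2007), 569--587.

\bibitem[Ts]{Ts} C.-J. Tsai, \emph{Asymptotic spectral flow for Dirac operators of disjoint Dehn twists}, arXiv:1104.5000.

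\bibitem[Ts1]{Ts1} C.-J. Tsai, \emph{Dirac spectral flow on contact three manifolds I: eigensection estimates and spectral asymmetry}, arXiv:1307.4604.

\bibitem[Ts2]{Ts2} C.-J. Tsai, \emph{Dirac spectral flow on contact three manifolds II: Thurston--Winkelnkemper contact forms}, arXiv:1307.4605.

\end{thebibliography}

\end{document}
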